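\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\kk}{\mathtt{k}}
\newcommand{\eps}{\varepsilon_j}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LN}{\mathcal{L}^{N-1}}
\newcommand{\Wsp}{W^{1,p}}
\newcommand{\capmu}{\mathrm{cap}_{p,\mu}}
\newcommand{\UU}{\partial_NU}
\newcommand{\Qij}{Q_j^{\ii}}
\newcommand{\Tij}{T_j^{\ii}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Random fractional obstacles via truncation]
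{Homogenization of random fractional obstacle problems via truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Focardi's $\Gamma$-convergence theorem for weighted
$p$-Dirichlet energies with thin obstacles of random sizes and shapes.
The lower and the upper bound both follow from one estimate for the minimum of
a function and the explicit capacitary potential of a ball.
The argument uses no joining lemma, and H\"older's inequality on segments takes
the place of the Poincar\'e and Sobolev inequalities and of compact embeddings.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A constraint imposed on many small sets of critical size turns, in the limit,
into a penalization whose density is a capacity. This phenomenon goes back to
Marchenko and Khruslov (see \cite{MK}), Rauch and Taylor \cite{RT}, and
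Cioranescu and Murat \cite{CM}. For the abstract variational theory see
\cite{DML}, \cite{AP}, and for a direct method suited to nonlinear energies
see Ansini and Braides \cite{ANB}.

Caffarelli and Mellet studied obstacles of random size and shape placed on a
lattice, for the Laplacian in \cite{CM1} and for $(-\triangle)^s$ in
\cite{CM2}. By the extension of Caffarelli and Silvestre \cite{CS}, the second
problem is the case $p=2$, $a=1-2s$ of the minimization of
\begin{equation}\label{eq:intro1}
\EE(u;U):=\int_U|\nabla u|^p\,d\mu,\qquad d\mu:=|x_N|^a\,dx,
\end{equation}
under the constraint $u\geq\psi$ on a random subset $T_j(\omega)$ of the flat
boundary $\UU$ of a domain $U\subseteq\R^N_+$. Their proof uses oscillating
test functions and regularity theory. Focardi \cite[Theorem 2.4]{F} then showed,
for all $a>-1$ and $(1+a)\vee1<p<N+a$, that the constrained energies
$\Gamma$-converge almost surely to
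\begin{equation}\label{eq:intro2}
\EE(u;U)+\frac12\Lambda\mathbb{E}[\gamma]\int_{\UU}(\psi(y)-u(y,0))_+^p\,dy,
\end{equation}
where $\Lambda\mathbb{E}[\gamma]$ is the mean capacity of the obstacles per
unit area.

The proof in \cite{F} is built on the joining lemma of \cite{ANB}, which selects
an annulus around each obstacle by De Giorgi's slicing method and makes the
function constant on a sphere inside it. That proof also uses weighted
Poincar\'e and Sobolev inequalities, the compactness of the trace, the existence
and the ordering of capacitary potentials, a second slicing argument for
relative capacities, and a separate construction for unbounded domains.
Joining lemmas remain the basic tool in the later work on nonlocal energies
and on more general distributions of obstacles \cite{F2}, \cite{DFZ},
\cite{BF}, \cite{F3}.

The purpose of this note is to prove Focardi's theorem without these
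ingredients. Enclose an obstacle in a small ball, and let $\Phi$ be the radial
capacitary potential of that ball relative to a ball of the size of the lattice
cell. For every function $v$ with values in $[0,1]$,
\begin{equation}\label{eq:intro3}
\EE(v\wedge\Phi)=\EE(v)+\EE(\Phi)-\EE(v\vee\Phi).
\end{equation}
The function $v\wedge\Phi$ agrees with $v$ on the obstacle and vanishes outside
the cell. The function $v\vee\Phi$ equals $1$ on the whole small ball, whatever
the shape of the obstacle. If $v$ is small on average, H\"older's inequality
along rays shows that $v\vee\Phi$ costs almost as much as $\Phi$. Hence passing
from $v$ to $v\wedge\Phi$ costs almost nothing (Lemma~\ref{trunc}).
Applied to a sequence of bounded energy, this gives the lower bound. Applied to
almost optimal functions for the capacity, it gives the upper bound.
One more lattice operation deals at once with unbounded $U$, unbounded $\psi$,
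and the obstacles at the edge of $\UU$.
We quote only general facts on weighted Sobolev functions, listed in
Section~\ref{sobolev}, and the classical multiparameter ergodic theorem.

The individual ingredients have a history. Identity \eqref{eq:intro3} underlies
the strong subadditivity of capacity \cite[Chapter 2]{HKM} and the abstract
theory in \cite{DML}, \cite{AP}; a form of it orders the capacitary potentials
in \cite[Proposition 3.4]{F}. The function $\Phi$ is, up to the weight and the
exponent, the one used to build the test functions of \cite{CM}.
Estimates along rays are classical in this subject, see \cite{RT}.
The closest earlier argument we know is by Gordon, Nazarov and Peres, who use
the sharp ray estimate for the $p$-Laplacian \cite[Lemma 2.3]{GNP}, and prove a
version of our Corollary~\ref{cell}(i) by taking the radial potential as a
barrier \cite[Lemma 2.2]{GNP}; radial barriers also appear in \cite{CM1}.
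The splitting of the energy into a bulk part and a capacitary part follows
\cite{ANB}, and the pairing of a strongly convergent step function with the
weakly$^\ast$ convergent capacity density follows \cite{F}.
What we have not found elsewhere is the use of \eqref{eq:intro3}, for arbitrary
$v$, as a substitute for the joining lemma, and the approximation in Step~2 of
Proposition~\ref{ub}.

Section~\ref{statement} contains the hypotheses and the theorem.
The two estimates we need are proved in Section~\ref{sobolev}, and the
randomness is dealt with in Section~\ref{ergodic}. The theorem is proved in
Section~\ref{proof}, and Section~\ref{general} records what else the proof
gives.

\section{Statement of the Main Result}\label{statement}

\subsection{Basic Notations}
Throughout, $N\geq2$, $a>-1$ and $(1+a)\vee1<p<N+a$. We put
\[
\kappa:=N+a-p\in(0,N-1),\qquad \beta:=\frac{N-1}{\kappa}>1,\qquad
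\alpha:=\frac{\kappa}{p-1}>0 .
\]
Points of $\R^N$ are written $x=(y,x_N)$, and $\R^{N-1}$ is identified with
$\{x_N=0\}$. We write $B_r$ for the open ball of radius $r$ about the origin,
$\R^N_+:=\{x_N>0\}$, $B_r^+:=B_r\cap\R^N_+$ and $t_+:=t\vee0$.
The measure $\mu$ and the energy $\EE$ are those of \eqref{eq:intro1}, and
$\EE(v):=\EE(v;\R^N_+)$. Given positive numbers $\eps\to0$, the lattice cells are
\[
\Qij:=\eps\ii+\eps[-1/2,1/2)^{N-1},\qquad \ii\in\Z^{N-1}.
\]
The letter $c$ denotes constants independent of $j$ and $\ii$.

Let $U\subseteq\R^N_+$ be a domain with Lipschitz boundary, bounded or not.
Set $\UU:=\partial U\cap\{x_N=0\}$, and let $S$ be the interior of $\UU$ in
$\R^{N-1}$. It is understood that
\begin{equation}\label{eq:edge}
\LN(\UU\setminus S)=0 .
\end{equation}
This is implicit in \cite[Section 5]{F}, where $\UU$ is exhausted by open sets,
and the theorem is false without it (see Appendix~\ref{app}).

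\subsection{\texorpdfstring{$\Gamma$}{Gamma}-convergence}
For functionals $F_j$ on a metric space, with values in $[0,+\infty]$, set
\[
F'(u):=\inf\{\liminf_jF_j(u_j):u_j\to u\},\qquad
F''(u):=\inf\{\limsup_jF_j(u_j):u_j\to u\}.
\]
Then $(F_j)$ $\Gamma$-converges to $F$ if and only if $F''\leq F\leq F'$.
By a diagonal argument $F''$ is lower semicontinuous (see \cite{DM}).

\subsection{Assumptions and Statement of the Main Result}
Let $(\Omega,\mathscr{P},\mathbb{P})$ be a probability space. The obstacle set
is $T_j(\omega):=\bigcup_{\ii}\Tij(\omega)$, where $\Tij(\omega)\subseteq\Qij$.
The obstacle function $\psi$ is defined on $\UU$, and is finite and continuous
on $S$. The capacity $\capmu$, to which ``q.e.'' refers, and the precise
representative $\tilde u$ are recalled in Section~\ref{sobolev}.
The hypotheses are those of \cite{F}.
\begin{itemize}
\item[\bf(Hp 1)] $\capmu(\Tij(\omega))=\delta_j\gamma(\ii,\omega)$ for all
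$j,\ii,\omega$, where $0<\delta_j\to0$ and
$\gamma:\Z^{N-1}\times\Omega\to[0,+\infty)$ is a process.

\item[\bf(Hp 2)] There are measure-preserving maps $\tau_\kk:\Omega\to\Omega$,
$\kk\in\Z^{N-1}$, with $\gamma(\ii+\kk,\omega)=\gamma(\ii,\tau_\kk\omega)$,
and every event invariant under all of them has probability $0$ or $1$.
Almost surely, $\gamma$ is bounded by a constant $\gamma_0$.

\item[\bf(Hp 3)] There is $M>0$ such that, for $j$ large,
$\Tij(\omega)\subseteq\eps\ii+M\eps^\beta[-1/2,1/2)^{N-1}$ for all $\ii$ and
$\omega$.

\item[\bf(Hp 4)] $\delta_j\eps^{1-N}\to\Lambda\in[0,+\infty]$.

\item[\bf(Hp 5)] Some $f\in\Wsp(U,\mu)$ satisfies $\tilde f\geq\psi$ q.e.\ on
$\UU$.
\end{itemize}
For $u\in L^p(U,\mu)$ let
\[
\FF_j(u,\omega):=
\begin{cases}
\EE(u;U)&\text{if }u\in\Wsp(U,\mu)\text{ and }\tilde u\geq\psi
\text{ q.e.\ on }T_j(\omega)\cap\UU,\\
+\infty&\text{otherwise.}
\end{cases}
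\]

\begin{theorem}[{Focardi \cite[Theorem 2.4]{F}}]\label{main}
Assume {\rm(Hp 1)--(Hp 5)} and set $\theta:=\frac12\Lambda\mathbb{E}[\gamma]$.
For almost every $\omega$, the functionals $\FF_j(\cdot,\omega)$
$\Gamma$-converge in $L^p(U,\mu)$ to the functional given by
\begin{equation}\label{eq:limit}
\FF(u):=\int_U|\nabla u|^p\,d\mu+\int_{\UU}\theta\,(\psi(y)-u(y,0))_+^p\,dy
\end{equation}
on $\Wsp(U,\mu)$, and by $+\infty$ elsewhere.
\end{theorem}

\begin{remark}
If $\Lambda=+\infty$, the hypotheses force $\gamma\equiv0$ (see
Section~\ref{ergodic}), and $\theta=0$ by the usual convention.
In \cite{F} the function $\psi$ is also assumed to be bounded above; we shall
not need this.
\end{remark}

\section{Sobolev Spaces with \texorpdfstring{$\mathcal{A}_p$}{Ap} weights}
\label{sobolev}

\subsection{Generalities}
The space $\Wsp(A,\mu)$ consists of the functions in $L^p(A,\mu)$ whose
distributional gradient is in $L^p(A,\mu)$. Since $-1<a<p-1$, the weight
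$|x_N|^a$ is in the Muckenhoupt class $\mathcal{A}_p$, and the following standard
facts hold for every open set $A$ with Lipschitz boundary.
\begin{itemize}
\item[(S1)] The operations $\wedge$ and $\vee$ are continuous on $\Wsp(A,\mu)$.
At almost every point, $\nabla(v\wedge w)$ and $\nabla(v\vee w)$ are $\nabla v$
and $\nabla w$ in some order \cite[Chapter 1]{HKM}. Hence
\begin{equation}\label{eq:lattice}
\EE(v\wedge w;A)+\EE(v\vee w;A)=\EE(v;A)+\EE(w;A).
\end{equation}

\item[(S2)] Functions in $\Wsp(A,\mu)$ with bounded support extend to
$\Wsp(\R^N,\mu)$ \cite{Chua}. Consequently the restrictions of functions in
$C_c^\infty(\R^N)$ are dense in $\Wsp(A,\mu)$ (see also \cite{K2}).

\item[(S3)] Every $v\in\Wsp(A,\mu)$ has an approximate limit $\tilde v(x)$,
relative to $A$, at q.e.\ $x\in\overline A$; see \cite{K1}, together with (S2).
This is the precise representative. In particular $v\mapsto\tilde v$ commutes
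q.e.\ with linear and lattice operations.
\end{itemize}

Both of our estimates come from H\"older's inequality in one variable:
\begin{equation}\label{eq:holder}
|\phi(s_2)-\phi(s_1)|^p\leq
\Big(\int_{s_1}^{s_2}s^{-\frac b{p-1}}\,ds\Big)^{p-1}
\int_{s_1}^{s_2}|\phi'(s)|^ps^b\,ds ,\qquad 0<s_1<s_2 .
\end{equation}
We use it with $b=a$ on vertical lines, and with $b=N-1+a$ on rays from the
origin. A Sobolev function has a representative that is locally absolutely
continuous on almost all lines of either family. The first integral in
\eqref{eq:holder} converges at $0$ in the former case because $p>1+a$, and at
infinity in the latter because $p<N+a$.

Let $V\subset\subset S$ be open. Near a point of $S$, the Lipschitz graph
$\partial U$ coincides with $\{x_N=0\}$, so
$\overline V\times(0,h_0]\subset U$ for some $h_0>0$.
Let $v\in\Wsp_\loc(U)$ have finite energy. Integrating \eqref{eq:holder}, with
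$b=a$, over $V$ gives
\begin{equation}\label{eq:vertical}
\|v(\cdot,s)-v(\cdot,s')\|_{L^p(V)}^p\leq c(a,p)\,h^{p-1-a}\,\EE(v;U),
\qquad 0<s,s'\leq h\leq h_0 .
\end{equation}
Thus $v(\cdot,s)$ converges in $L^p(V)$ as $s\to0$. The limit is the trace
$v(\cdot,0)$, and \eqref{eq:vertical} holds for $s=0$ as well.

\begin{lemma}\label{layer}
Let $u_j,u\in\Wsp_\loc(U)$ have uniformly bounded energies on $U$, and let
$u_j\to u$ in $L^p_\loc(U)$. Then, for every open $V\subset\subset S$,
\[
\lim_j\sup_{0\leq s\leq\eps}\|u_j(\cdot,s)-u(\cdot,0)\|_{L^p(V)}=0 .
\]
\end{lemma}

\begin{proof}
Let $s\leq\eps\leq h\leq h_0$. Apply \eqref{eq:vertical} to $u_j$ and to $u$,
and average over $s'\in(h/2,h)$:
\[
\|u_j(\cdot,s)-u(\cdot,0)\|_{L^p(V)}^p\leq
c\fint_{h/2}^h\|u_j(\cdot,s')-u(\cdot,s')\|_{L^p(V)}^p\,ds'+c\,h^{p-1-a},
\]
with $c$ independent of $h$ and $s$. Let $j\to\infty$, and then $h\to0$.
\end{proof}

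\subsection{Variational \texorpdfstring{$(p,\mu)$}{(p,mu)}-capacities}
The capacity $\capmu(T)$ of a set $T$ is the infimum of $\EE(v;\R^N)$ over the
$v\in\Wsp(\R^N,\mu)$ with $v\geq1$ a.e.\ in a neighbourhood of $T$.
For bounded $T$ it is equivalent to require $\tilde v\geq1$ q.e.\ on $T$
\cite[Chapter 4]{HKM}. If moreover $T\subset\R^{N-1}$, then
\begin{equation}\label{eq:cap}
\begin{gathered}
\tfrac12\capmu(T)=\inf_{v\in\KK(T)}\EE(v),\\
\KK(T):=\{v\in\Wsp(\R^N_+,\mu):\ 0\leq v\leq1,\ \tilde v=1\text{ q.e.\ on }T\}.
\end{gathered}
\end{equation}
Indeed, even reflection gives ``$\leq$''. For ``$\geq$'', truncate a competitor
on $\R^N$ and keep the half-space in which it has less energy.

In polar coordinates $x=se$ on $\R^N_+$ we have
$d\mu=s^{N-1+a}\,ds\,d\sigma(e)$, where $d\sigma=e_N^a\,d\mathcal{H}^{N-1}$ is a
finite measure on the upper unit half-sphere $\mathbb{S}_+$. For $0<r<R$ let
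\[
\Phi(x):=1\wedge\Big(\frac{|x|^{-\alpha}-R^{-\alpha}}
{r^{-\alpha}-R^{-\alpha}}\Big)_+ .
\]
This Lipschitz function equals $1$ on $B_r$ and $0$ outside $B_R$.
Since $N-1+a=(1+\alpha)(p-1)$,
\begin{equation}\label{eq:Phi}
\EE(\Phi)=\frac{\sigma(\mathbb{S}_+)\,\alpha^p}{(r^{-\alpha}-R^{-\alpha})^{p}}
\int_r^Rs^{-1-\alpha}\,ds=k\,r^\kappa(1+\eta),
\end{equation}
where
\[
k:=\alpha^{p-1}\sigma(\mathbb{S}_+),\qquad
\eta=\eta(r/R):=\big(1-(r/R)^\alpha\big)^{1-p}-1>0 .
\]
Note that $\eta\to0$ as $r/R\to0$. The next lemma is the core of the proof.

\begin{lemma}\label{trunc}
Let $0<r<R<\rho$, and let $v\in\Wsp(B_\rho^+,\mu)$ satisfy $0\leq v\leq1$.
Then $v\wedge\Phi$, extended by zero to $\R^N_+$, satisfies
\[
\EE(v\wedge\Phi)\leq\EE(v;B_\rho^+)
+k\,r^\kappa\Big(\eta+p\fint_{B_\rho^+\setminus B_R}v\,d\mu\Big).
\]
\end{lemma}

\begin{proof}
The function $w:=v\vee\Phi$ equals $1$ on $B_r^+$ and $v$ outside $B_R$.
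Use \eqref{eq:holder} with $b=N-1+a$ between $r$ and $s\in(R,\rho)$.
As $\int_r^\infty t^{-1-\alpha}\,dt=r^{-\alpha}/\alpha$, we get for almost all
$e$ and $s$
\[
\alpha^{p-1}r^\kappa\,(1-v(se))^p\leq\int_0^\rho|\nabla w(te)|^p\,t^{N-1+a}\,dt .
\]
Integrate with respect to $\sigma$, and average over $s\in(R,\rho)$ with the
weight $s^{N-1+a}$. Since $(1-v)^p\geq1-pv$, this gives
\[
\EE(v\vee\Phi;B_\rho^+)\geq
k\,r^\kappa\Big(1-p\fint_{B_\rho^+\setminus B_R}v\,d\mu\Big).
\]
Now insert this inequality and \eqref{eq:Phi} in \eqref{eq:lattice}.
\end{proof}

\begin{corollary}\label{cell}
Let $0<r<R$ and $T\subseteq B_r\cap\R^{N-1}$.
\begin{itemize}
\item[(i)] There is $\xi\in\KK(T)$, vanishing outside $B_R$, with
$\EE(\xi)\leq\frac12\capmu(T)+2k\,r^\kappa\eta$.

\item[(ii)] If $w\in\Wsp(B_{2R}^+,\mu)$, $w\geq0$ and $\tilde w=0$ q.e.\ on $T$,
then for every $t\geq0$
\[
\tfrac12\capmu(T)\,t^p\leq\EE(w;B_{2R}^+)+k\,r^\kappa
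\Big(\eta\,t^p+p\,t^{p-1}\fint_{B_{2R}^+\setminus B_R}|w-t|\,d\mu\Big).
\]
\end{itemize}
\end{corollary}

\begin{proof}
(i) Choose $v\in\KK(T)$ with $\EE(v)\leq\frac12\capmu(T)+k\,r^\kappa\eta$, and
set $\xi:=v\wedge\Phi$. Let $\rho\to\infty$ in Lemma~\ref{trunc}; the mean of $v$
tends to $0$ because $v\in L^p(\R^N_+,\mu)$.

(ii) For $t>0$, apply Lemma~\ref{trunc} with $\rho=2R$ and $v:=(1-w/t)_+$, and
multiply by $t^p$. Here $t|\nabla v|\leq|\nabla w|$ and $tv\leq|w-t|$. Moreover
$v\wedge\Phi\in\KK(T)$, so that \eqref{eq:cap} applies.
\end{proof}

\section{An Ergodic Lemma}\label{ergodic}

Set $r_j:=M\sqrt N\eps^\beta$ and $R_j:=\eps/4$, so that $r_j/R_j\to0$.
After discarding finitely many $j$, we have $r_j<R_j$ and, by (Hp 3),
\begin{equation}\label{eq:scales}
\Tij(\omega)\subseteq\eps\ii+B_{r_j},\qquad
k\,r_j^\kappa=c_0\,\eps^{N-1},\qquad \eta_j:=\eta(r_j/R_j)\to0,
\end{equation}
where $c_0:=k(M\sqrt N)^\kappa$. Horizontal translations preserve $\mu$, so the
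results of Section~\ref{sobolev} apply around each lattice point.
The randomness enters only through the capacity density
\[
\theta_j(y,\omega):=\tfrac12\,\eps^{1-N}\capmu(\Tij(\omega))
\qquad\text{for }y\in\Qij .
\]
Testing \eqref{eq:cap} with $\Phi$ shows that $0\leq\theta_j\leq c_0(1+\eta_j)$.

We recall the ergodic theorem of Dunford and Zygmund \cite[Chapter 6]{Kr}.
Let $\tau_1,\dots,\tau_d$ be commuting measure-preserving maps of a probability
space, and let $X$ be a bounded random variable. Then, almost surely, the means
of $X\circ\tau_1^{i_1}\circ\dots\circ\tau_d^{i_d}$ over $0\leq i_l<n_l$ converge,
as $\min_ln_l\to\infty$, to the conditional expectation of $X$ given the
jointly invariant events.

\begin{lemma}\label{ergo}
For almost every $\omega$, $\theta_j(\cdot,\omega)\to\theta$ weakly$^\ast$ in
$L^\infty(\R^{N-1})$.
\end{lemma}

\begin{proof}
By (Hp 1), $\theta_j=\frac12\delta_j\eps^{1-N}\gamma_j$, where
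$\gamma_j:=\sum_\ii\gamma(\ii,\omega)\chi_{\Qij}$.
If $\Lambda=+\infty$, the bound on $\theta_j$ forces $\gamma\equiv0$, so
$\theta_j=\theta=0$. Otherwise it suffices to show that
$\gamma_j\to\mathbb{E}[\gamma]$ weakly$^\ast$.

Passing to the law of $\gamma$, we may assume that the $\tau_\kk$ are the shifts.
Apply the ergodic theorem to $X=\gamma(0,\cdot)$ in each of the $2^{N-1}$
orthants of $\Z^{N-1}$. Outside one null set, we obtain
$\int_Q\gamma_j\,dy\to\LN(Q)\,\mathbb{E}[\gamma]$ for every coordinate box $Q$
with a vertex at the origin, since the cells meeting $\partial Q$ contribute
$O(\eps)$. The indicator of any coordinate box is a.e.\ a signed sum of
indicators of such boxes. These therefore span a dense subspace of
$L^1(\R^{N-1})$, and we conclude because $0\leq\gamma_j\leq\gamma_0$.
\end{proof}

\section{Proof of the main result}\label{proof}

Fix $\omega$ as in Lemma~\ref{ergo} and drop it from the notation. We use that
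lemma in the following form, for nonnegative functions:
\begin{equation}\label{eq:pairing}
g_j\to g\ \text{ in }L^p(\R^{N-1})\quad\Longrightarrow\quad
\int\theta_j\,g_j^p\,dy\to\int\theta\,g^p\,dy .
\end{equation}
Let $\FF'$ and $\FF''$ be the lower and upper $\Gamma$-limits of $(\FF_j)$ in
$L^p(U,\mu)$. Theorem~\ref{main} is the conjunction of the next two propositions.

\begin{proposition}\label{lb}
$\FF\leq\FF'$.
\end{proposition}

\begin{proof}
Let $u_j\to u$ in $L^p(U,\mu)$. Passing to a subsequence, we may assume that the
numbers $\FF_j(u_j)$ are finite and have a finite limit. Then
$u\in\Wsp(U,\mu)$. Weak lower semicontinuity on $U\cap\{x_N>h\}$, followed by
$h\to0$, gives
\begin{equation}\label{eq:bulk}
\liminf_j\EE(u_j;U\cap\{x_N>\eps\})\geq\EE(u;U).
\end{equation}
Put $g:=(\psi-u(\cdot,0))_+$. By \eqref{eq:bulk} and \eqref{eq:edge}, it is
enough to prove that, for every open $V\subset\subset S$,
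\begin{equation}\label{eq:goal}
\liminf_j\EE(u_j;V\times(0,\eps))\geq\int_V\theta\,g^p\,dy .
\end{equation}

Let $V_j$ be the union of the cells contained in $V$. On each such cell, let
$g_j$ be the mean of $g$ and $\psi_j$ the infimum of $\psi$; set $g_j:=0$ outside
$V_j$. Then $g_j\to g$ in $L^p(V)$, since this averaging is a contraction of
$L^p(V)$ and converges to the identity on $C_c(V)$. Also
$\sup_{V_j}|\psi_j-\psi|\to0$ by uniform continuity. Define
\[
w_j(y,s):=(\psi_j(y)-u_j(y,s))_+\qquad\text{on }V_j\times(0,\eps).
\]
Since
$|w_j(\cdot,s)-g_j|\leq|\psi_j-\psi|+|u_j(\cdot,s)-u(\cdot,0)|+|g-g_j|$,
Lemma~\ref{layer} yields
\[
m_j:=\sup_{0<s<\eps}\|w_j(\cdot,s)-g_j\|_{L^p(V_j)}\to0 .
\]

Let $\Qij\subseteq V$ and $P_j^\ii:=\Qij\times(0,\eps)$. On the half-ball
$\eps\ii+B_{2R_j}^+\subset P_j^\ii$, the function $w_j$ is a nonnegative Sobolev
function with $|\nabla w_j|\leq|\nabla u_j|$. Moreover $\tilde w_j=0$ q.e.\ on
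$\Tij$, because $\tilde u_j\geq\psi\geq\psi_j$ q.e.\ there.
Apply Corollary~\ref{cell}(ii), with $t$ the value of $g_j$ on $\Qij$.
By \eqref{eq:scales}, and since
$\mu(B_{2R_j}^+\setminus B_{R_j})=c\,\eps^{N+a}$, we obtain
\[
\int_{\Qij}\theta_j\,g_j^p\,dy\leq\EE(u_j;P_j^\ii)
+c_0\eta_j\int_{\Qij}g_j^p\,dy
+\frac{c}{\eps^{1+a}}\int_{P_j^\ii}g_j^{p-1}|w_j-g_j|\,d\mu .
\]
Sum over the cells and use H\"older's inequality in $y$. As
$\int_0^{\eps}s^a\,ds=\eps^{1+a}/(1+a)$, this gives
\[
\int_V\theta_j\,g_j^p\,dy\leq\EE(u_j;V\times(0,\eps))
+c_0\eta_j\|g\|_{L^p(V)}^p+c\,m_j\|g\|_{L^p(V)}^{p-1}.
\]
The last two terms tend to $0$, and \eqref{eq:goal} follows from
\eqref{eq:pairing}.
\end{proof}

\begin{proposition}\label{ub}
$\FF''\leq\FF$.
\end{proposition}

\begin{proof}
\emph{Step 1: Let $u\in\Wsp(U,\mu)$, and let $g:\R^{N-1}\to[0,+\infty)$ be
bounded, compactly supported and continuous at almost every point.
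If $\tilde u+g\geq\psi$ q.e.\ on $\UU$, then}
\begin{equation}\label{eq:step1}
\FF''(u)\leq\EE(u;U)+\int\theta\,g^p\,dy .
\end{equation}
Put $t_j^\ii:=\sup_{\Qij}g$ and $g_j:=\sum_\ii t_j^\ii\chi_{\Qij}$.
By dominated convergence, $g_j\to g$ in $L^p(\R^{N-1})$.
Let $\xi_j^\ii\in\KK(\Tij)$ be given by Corollary~\ref{cell}(i), with the radii
$r_j$ and $R_j$, and set
\[
z_j:=\sum_\ii t_j^\ii\,\xi_j^\ii .
\]
The sum is finite and its terms have disjoint supports. By \eqref{eq:scales} and
\eqref{eq:pairing},
\[
\EE(z_j)\leq\int(\theta_j+2c_0\eta_j)\,g_j^p\,dy\longrightarrow
\int\theta\,g^p\,dy .
\]
We have $\tilde z_j\geq g$ q.e.\ on $T_j$, so $u+z_j$ satisfies the constraint.
The $z_j$ are uniformly bounded, have supports in a fixed ball, and vanish for
$x_N\geq\eps$. Hence $u+z_j\to u$ in $L^p(U,\mu)$, and
\[
\FF_j(u+z_j)\leq\EE(u;U)+
\Big(\EE(u;U\cap\{x_N<\eps\})^{1/p}+\EE(z_j)^{1/p}\Big)^p .
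\]
The first term in the bracket tends to $0$, which proves \eqref{eq:step1}.

\smallskip
\emph{Step 2: Conclusion.}
Let $u\in\Wsp(U,\mu)$, and let $f$ be as in (Hp 5).
Given $v,\varphi\in C_c^\infty(\R^N)$, define
\[
g:=\big((\psi-v)\wedge\varphi\big)_+\ \text{ on }\UU,\qquad
g:=0\ \text{ on }\R^{N-1}\setminus\UU .
\]
Then $0\leq g\leq|\varphi|$, and $g$ is continuous outside the null set
$\UU\setminus S$. Moreover, q.e.\ on $\UU$,
\[
\psi-\big(v\vee(\tilde f-\varphi)\big)
=(\psi-v)\wedge(\psi-\tilde f+\varphi)\leq g .
\]
So Step 1 applies to $v\vee(f-\varphi)$ and gives
\[
\FF''\big(v\vee(f-\varphi)\big)\leq\EE\big(v\vee(f-\varphi);U\big)
+\int_S\theta\,\big((\psi-v)\wedge\varphi\big)_+^p\,dy .
\]
Keep $\varphi$ fixed and, by (S2), let $v\to u$ in $\Wsp(U,\mu)$.
By Lemma~\ref{layer}, the traces converge a.e.\ on $S$ along a subsequence, and
the last integrand is dominated by $\theta|\varphi|^p$. Using (S1) and the lower
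semicontinuity of $\FF''$, we get
\[
\FF''\big(u\vee(f-\varphi)\big)\leq\EE\big(u\vee(f-\varphi);U\big)
+\int_S\theta\,(\psi-u(\cdot,0))_+^p\,dy .
\]
Finally let $\varphi\to f-u$ in $\Wsp(U,\mu)$. Then $u\vee(f-\varphi)\to u$ in
$\Wsp(U,\mu)$, and lower semicontinuity gives $\FF''(u)\leq\FF(u)$.
\end{proof}

\section{Generalizations}\label{general}

Section~\ref{proof} uses (Hp 1), (Hp 2) and (Hp 4) only through
\eqref{eq:pairing}, and never uses that $\theta$ is constant. We have therefore
proved the following deterministic statement.

\begin{theorem}\label{det}
Let the sets $\Tij\subseteq\Qij$ satisfy {\rm(Hp 3)}, and let {\rm(Hp 5)} hold.
If the densities $\theta_j$ converge weakly$^\ast$ in $L^\infty(\R^{N-1})$ to a
function $\theta$, then $(\FF_j)$ $\Gamma$-converges in $L^p(U,\mu)$ to the
functional \eqref{eq:limit} with density $\theta(y)$.
\end{theorem}

For unbounded $U$, \cite[Theorem 2.5]{F} considers the $L^p_\loc$ topology and
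the space
\[
K^p(U,\mu):=\{u\in L^{p^\ast}(U,\mu):\ \nabla u\in L^p(U,\mu)\},\qquad
p^\ast:=(N+a)p/\kappa .
\]
On this space the $\Gamma$-limit in $L^p_\loc$ is again given by the integrals in
\eqref{eq:limit}. Indeed, the proofs of \eqref{eq:bulk} and \eqref{eq:goal} use
only local convergence. For the upper bound, take $\zeta\in C_c^\infty(\R^N)$
with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_1$, and apply Proposition~\ref{ub} to
$u_n:=f+\zeta(\cdot/n)(u-f)$. By H\"older's inequality, $\nabla u_n\to\nabla u$
in $L^p(U,\mu)$. The boundary term of $f$ vanishes, by Proposition~\ref{lb} for
the constant sequence $f$; so by convexity that of $u_n$ does not exceed that of
$u$. Lower semicontinuity concludes the argument.

Outside $K^p(U,\mu)$ this $\Gamma$-limit is $+\infty$, by Fatou's lemma, provided
that $\|u\|_{L^{p^\ast}(U,\mu)}^p\leq c\,\EE(u;U)$ on $\Wsp(U,\mu)$.
Some proviso is needed here. If $a<0$, then $p^\ast>Np/(N-p)$, and there are
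functions in $\Wsp(U,\mu)\setminus L^{p^\ast}(U,\mu)$ with compact support in
$U$. Our proof of Theorem~\ref{main} does not involve $p^\ast$.

Lemma~\ref{trunc} relies on the order of the real line and on the explicit
potential of a ball. We do not claim that it replaces the joining lemma for
vector-valued maps, for general integrands, or for nonlocal energies.

\appendix

\section{The condition on the flat boundary}\label{app}

We show that Theorem~\ref{main} fails without \eqref{eq:edge}.
Let $Q:=(-1/2,1/2)^{N-1}$ and $\Tij:=\eps\ii+\eps^\beta Q$. By scaling,
(Hp 1)--(Hp 4) hold with $\delta_j=\eps^{N-1}$ and $\gamma\equiv\capmu(Q)$.
This constant is positive. Otherwise there would be competitors for $\capmu(Q)$
with energies tending to $0$. By \eqref{eq:holder} on rays going to infinity,
they would tend to $0$ in $L^p_\loc(\R^N_+)$. Their traces are at least $1$ on
$Q$, which contradicts Lemma~\ref{layer}.

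Since $\beta>1$, we may let $\eps\to0$ so fast that the compact set
$K:=[0,1]^{N-1}\setminus\bigcup_jT_j$ has positive measure. The domain
$U:=\{x_N>\mathrm{dist}(y,K)\}$ is Lipschitz, $\UU=K$, and (Hp 5) holds for
$\psi\equiv1$. No obstacle meets $\UU$, so $\FF_j(0)=0$ for every $j$, whereas
$\FF(0)=\frac12\capmu(Q)\,\LN(K)>0$.

\begin{thebibliography}{99}

\bibitem{ANB} N. Ansini, A. Braides,
\emph{Asymptotic analysis of periodically-perforated nonlinear media},
J. Math. Pures Appl. \textbf{81} (2002), 439--451.

\bibitem{AP} H. Attouch, C. Picard,
\emph{Variational inequalities with varying obstacles: the general form of the
limit problem}, J. Funct. Anal. \textbf{50} (1983), 329--386.

\bibitem{BF} G. C. Brusca, G. Fusco,
\emph{Emergence of a convex strange term via homogenization of non-local
energies at the critical exponent}, arXiv:2609.11371.

\bibitem{CM1} L. A. Caffarelli, A. Mellet,
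\emph{Random homogenization of an obstacle problem},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 375--395.

\bibitem{CM2} L. A. Caffarelli, A. Mellet,
\emph{Random homogenization of fractional obstacle problems},
Netw. Heterog. Media \textbf{3} (2008), 523--554.

\bibitem{CS} L. A. Caffarelli, L. Silvestre,
\emph{An extension problem related to the fractional Laplacian},
Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{Chua} S.-K. Chua,
\emph{Extension theorems on weighted Sobolev spaces},
Indiana Univ. Math. J. \textbf{41} (1992), 1027--1076.

\bibitem{CM} D. Cioranescu, F. Murat,
\emph{Un terme \'etrange venu d'ailleurs}, Coll\`ege de France Seminar, Vol.~II,
Res. Notes in Math. \textbf{60}, Pitman, 1982, 98--138.

\bibitem{DM} G. Dal Maso,
\emph{An Introduction to $\Gamma$-convergence}, Birkh\"auser, Boston, 1993.

\bibitem{DML} G. Dal Maso, P. Longo,
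\emph{$\Gamma$-limits of obstacles},
Ann. Mat. Pura Appl. \textbf{128} (1981), 1--50.

\bibitem{DFZ} F. Deangelis, M. Focardi, C. I. Zeppieri,
\emph{Stochastic homogenization of fractional obstacle problems},
arXiv:2604.09896.

\bibitem{F} M. Focardi,
\emph{Homogenization of random fractional obstacle problems via
$\Gamma$-convergence}, Comm. Partial Differential Equations \textbf{34} (2009),
1607--1631. Statements and numbering are quoted from arXiv:0902.2683.

\bibitem{F2} M. Focardi,
\emph{Aperiodic fractional obstacle problems},
Adv. Math. \textbf{225} (2010), 3502--3544.

\bibitem{F3} M. Focardi,
\emph{The Bourgain, Brezis, Mironescu localization for deterministic obstacle
problems}, arXiv:2610.25515.

\bibitem{GNP} P. V. Gordon, F. Nazarov, Y. Peres,
\emph{A basic homogenization problem for the $p$-Laplacian in $\mathbb{R}^d$
perforated along a sphere: $L^\infty$ estimates}, arXiv:2205.07133.

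\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio,
\emph{Nonlinear Potential Theory of Degenerate Elliptic Equations},
Oxford University Press, 1993.

\bibitem{K1} T. Kilpel\"ainen,
\emph{Weighted Sobolev spaces and capacity},
Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{19} (1994), 95--113.

\bibitem{K2} T. Kilpel\"ainen,
\emph{Smooth approximation in weighted Sobolev spaces},
Comment. Math. Univ. Carolin. \textbf{38} (1997), 29--35.

\bibitem{Kr} U. Krengel,
\emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.

\bibitem{MK} V. A. Marchenko, E. Ya. Khruslov,
\emph{Homogenization of Partial Differential Equations},
Birkh\"auser, Boston, 2006.

\bibitem{RT} J. Rauch, M. Taylor,
\emph{Potential and scattering theory on wildly perturbed domains},
J. Funct. Anal. \textbf{18} (1975), 27--59.

\end{thebibliography}

\end{document}
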